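# Surface critical behavior of random and pure systems at the special and ordinary transitions to three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the surface correlation exponent $\eta_\parallel$ to three loops for semi-infinite $\phi^4$ systems with $O(n)$-symmetric and cubic interactions, at both the special and the ordinary transition. For quenched random Ising-like systems this extends the $\sqrt\epsilon$ expansions of Usatenko and Hu and of Shpot, Usatenko and Hu to order $\epsilon^{3/2}$. For pure systems it gives the $\epsilon^3$ terms of series known to order $\epsilon^2$ since 1981. The calculation rests on a sum rule for the critical two-point function and is done in closed form. It agrees with the known $1/n$ expansions. A Padé–Borel estimate, tested on pure systems, gives $\eta_\parallel\approx-0.40$ for the random special transition in three dimensions, compared with the two-loop value $-0.238$.

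## I. Introduction

A real magnet contains impurities and has a boundary, and both affect its critical behavior. Weak quenched disorder is relevant when the specific heat exponent of the pure system is positive [1]. Ising-like systems then flow to a random fixed point, whose exponents are series in $\sqrt\epsilon$, with $\epsilon=4-d$ [2,3]. The bulk series have been calculated to five and six loops [4,5].

Much less is known about surfaces. Depending on the surface interactions, a semi-infinite system undergoes an ordinary, special or extraordinary transition [6]. At the first two, the magnetic surface exponents follow from the bulk exponents and one further exponent, $\eta_\parallel$. For the pure $O(n)$ model it was found to order $\epsilon^2$ in 1980–81 [7]. It is also known to two loops in the massive theory at $d=3$ [8], and to order $1/n$ [9].

Ohno and Okabe obtained the leading $\sqrt\epsilon$ term for systems with bulk disorder [10]. The next term and two-loop estimates at $d=3$ were given in Ref. [11] for the ordinary transition, and by Usatenko and Hu [12] for the special transition, where they found $\eta_\parallel=-0.238$. The crossover exponent and cubic anisotropy were later treated at the same order [13]. There is good reason to go further. For the pure Ising special transition the two-loop massive theory gives $\eta_\parallel=-0.165$ [8], whereas simulations give $-0.293(1)$ [14].

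Conformal invariance [15] has simplified these calculations. The boundary bootstrap expresses the one- and two-loop surface exponents through bulk data [16–18]. Giombi and Khanchandani recovered them by applying the equation of motion at both points of the correlation function in hyperbolic space [19], and we take this idea from them. Giombi and Sun calculated the four-loop free energy for the Dirichlet condition, and noted that infrared divergences obstruct their calculation for the Neumann condition [20]. Recent bootstrap work on the correlation function also stops at order $\epsilon^2$ [21]. To our knowledge the three-loop term of $\eta_\parallel$ has not been obtained at either transition, for pure or random systems.

In the present paper we calculate this term. We first show that the three-loop result for the two-coupling replica model is fixed by that for the $O(n)$ model. We then derive a sum rule for $\eta_\parallel$ that is free of infrared divergences, and evaluate it with elementary integrals. The series are derived within renormalized perturbation theory, using the standard conformal invariance of the $O(n)$ fixed point and the replica method. The numbers for $d=3$ involve a resummation and are estimates only.

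## II. Model

We consider an $n$-component field on the half-space $\mathbf x=(\mathbf r,z)$, $z\ge0$, with the Hamiltonian

$$
H=\int_{z>0}\! d^dx\Big[\tfrac12|\nabla\vec\phi|^2+\tfrac12m_0^2|\vec\phi|^2+\frac{u_0}{4!}(|\vec\phi|^2)^2+\frac{v_0}{4!}\sum_i\phi_i^4\Big]+\frac{c_0}{2}\int_{z=0}\! d^{d-1}r\,|\vec\phi|^2 .\tag{2.1}
$$

For $v_0=0$ this is the $O(n)$ model. For $n\to0$, $u_0<0$ and $v_0>0$ it describes the disorder average of a random Ising-like system [3].

At the special transition perturbation theory is built on the Neumann propagator, and at the ordinary transition on the Dirichlet propagator. We treat both together by setting

$$
\sigma=+1\ \ \text{(special)},\qquad \sigma=-1\ \ \text{(ordinary)}.
$$

Critical correlations parallel to the surface decay as $r^{-(d-2+\eta_\parallel)}$. We use the abbreviations

$$
\lambda=\frac d2-1,\qquad \Delta=\lambda+\frac\eta2,\qquad y=\frac12\Big(2-\eta-\frac1\nu\Big),\qquad \eta_\parallel=1-\sigma+2\theta,\tag{2.2}
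$$

where $\eta$ and $\nu$ are the bulk exponents. We also write $\zeta_k=\zeta(k)$, so that $\zeta_2=\pi^2/6$.

## III. Renormalization of the correlation function

### A. Reduction to the $O(n)$ model

We use minimal subtraction, with couplings normalized so that

$$
\beta_u=-\epsilon u+\tfrac{n+8}{3}u^2+2uv+\dots,\qquad \beta_v=-\epsilon v+3v^2+4uv+\dots
$$

The leading surface operator is $\phi$ for $\sigma=1$ and $\partial_z\phi$ for $\sigma=-1$. It is renormalized multiplicatively, and its anomalous dimension defines a function $\eta_\parallel(u,v)$ whose fixed-point value is the exponent [6]. Each two-leg graph contributes to this function a pure number times its index factor.

The only rank-two tensor with cubic symmetry is $\delta_{ij}$. The index factor of a reducible graph, or of a graph with a self-energy insertion, therefore factorizes. With at most three vertices only three graphs do not factorize: the tadpole, the melon graph, and the triangle with two doubled sides. Their factors are

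$$
\begin{aligned}
t&=\tfrac{n+2}{3}u+v,\qquad s=\tfrac{n+2}{3}u^2+2uv+v^2,\\
w&=\tfrac{(n+2)(n+8)}{27}u^3+\tfrac{n+8}{3}u^2v+3uv^2+v^3 .
\end{aligned}\tag{3.1}
$$

Hence, to three loops,

$$
\eta_\parallel(u,v)=1-\sigma+k_1t+k_2t^2+k_3s+k_4t^3+k_5\,ts+k_6w,\tag{3.2}
$$

where the $k_i$ depend only on $\sigma$. In this notation the known bulk functions [4,22] are

$$
\eta=\frac s6-\frac w8,\qquad \frac1\nu=2-t+\frac56s-\frac18ts-\frac{27}{8}w .\tag{3.3}
$$

The one-loop beta functions give $\frac12(\beta_u\partial_u+\beta_v\partial_v)s=-\epsilon s+3w$. At every fixed point, therefore,

$$
\epsilon s=3w+\text{(fourth order in the couplings)}.\tag{3.4}
$$

Now put $v=0$. The factors $t^2$ and $s$ are linearly independent polynomials in $n$. So are $t^3$, $ts$ and $w$, which are proportional to $(n+2)^3$, $(n+2)^2$ and $(n+2)(n+8)$. Moreover, $u^*=3\epsilon/(n+8)+\dots$ is an invertible series in $\epsilon$. The $O(n)$ exponent to order $\epsilon^3$ thus determines all six $k_i$.

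Until Sec. V we work at the $O(n)$ fixed point. Conformal invariance of the random fixed point is never needed.

### B. A sum rule

Conformal invariance gives [15]

$$
\langle\phi_i(\mathbf x)\phi_j(\mathbf x')\rangle=\delta_{ij}\frac{F(\xi)}{(4zz')^{\Delta}},\qquad \xi=\frac{|\mathbf x-\mathbf x'|^2}{4zz'} .
$$

The function $F$ is the propagator of the critical theory on the hyperbolic space with metric $d\mathbf x^2/z^2$ [19]. With $P=\xi(1+\xi)$, the conformal Laplacian of this space is

$$
Lf=P^{-\lambda}(P^{\lambda+1}f')'+\lambda(\lambda+1)f .
$$

It acts on powers as

$$
L\xi^p=p(p+\lambda)\xi^{p-1}+(p+\lambda)(p+\lambda+1)\xi^p,\tag{3.5}
$$

and at $d=4$ it reduces to $Lf=(Pf)''$. Below, estimates in $\xi$ hold order by order in $\epsilon$, and $k$ is an integer that depends on the order.

At short distances the operator product expansion [15,16] gives, with a suitable normalization of $\phi$,

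$$
F=\xi^{-\Delta}+A\,\xi^{y}+O(\xi\ln^k\xi).\tag{3.6}
$$

The first term is the entire contribution of the identity. The second comes from the energy operator, of dimension $d-1/\nu$, and $A=\sigma+O(\epsilon)$. All other invariant scalars have dimension at least $4+O(\epsilon)$.

At large $\xi$ the boundary operator expansion gives

$$
F=Z\,G_\kappa+O(\xi^{-3}\ln^k\xi),\qquad
G_\kappa\propto\xi^{-\hat\Delta}\,{}_2F_1(\hat\Delta,\hat\Delta-\lambda;2\hat\Delta-2\lambda;-1/\xi),\tag{3.7}
$$

where $\hat\Delta=\lambda+\eta_\parallel/2$. The remainder is this small because the boundary condition and the equation of motion leave only one primary surface operator linear in $\phi$. The other odd operators contain at least three fields. We normalize $G_\kappa\simeq\xi^{-\lambda}$ as $\xi\to0$. This function is a free propagator with a shifted mass:

$$
LG_\kappa=\kappa G_\kappa,\qquad \kappa=\theta(\theta-\sigma).\tag{3.8}
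$$

Define, for $\xi>0$,

$$
U=(L-\kappa)F,\qquad \Sigma=(L-\kappa)^2F .
$$

Let $\Omega$ be the solution of $L\Omega=\kappa\Omega$ that is regular at the origin. By (3.5),

$$
\Omega=1+\Big(\frac{\kappa}{\lambda+1}-\lambda\Big)\xi+O(\xi^2).
$$

The Wronskian $W=P^{\lambda+1}(\Omega U'-\Omega'U)$ obeys $W'=P^\lambda\Omega\Sigma$. At large $\xi$ we have $U=O(\xi^{-3}\ln^k\xi)$ and $\Omega=O(\xi^{-1}\ln^k\xi)$, so $W(\infty)=0$.

At small $\xi$, Eqs. (3.5) and (3.6) give

$$
U=\tfrac12\eta\Delta\,\xi^{-\Delta-1}-\big(\kappa+\tfrac12\eta-\tfrac14\eta^2\big)\xi^{-\Delta}+Ay(y+\lambda)\xi^{y-1}+O(\ln^k\xi),
$$

and hence

$$
\begin{aligned}
W={}&-\tfrac12\eta\Delta(\Delta+1)\,\xi^{-1-\eta/2}
+\Delta\Big[\kappa-\frac{\eta^2}{2}-\frac{\eta\kappa(\Delta+2)}{2(\lambda+1)}\Big]\xi^{-\eta/2}\\
&-Ay(1-y)(y+\lambda)\,\xi^{y-\epsilon/2}+O(\xi\ln^k\xi).
\end{aligned}\tag{3.9}
$$

We expand the identity $W(\xi)=-\int_\xi^\infty P^\lambda\Omega\Sigma$ in $\epsilon$ and compare the terms that contain neither a power of $\xi$ nor $\ln\xi$. Let $\mathrm{FP}\!\int f$ denote this finite part of $\int_\xi^\infty f$ as $\xi\to0$. We obtain a sum rule valid to all orders:

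$$
\Delta\Big[\kappa-\frac{\eta^2}{2}-\frac{\eta\kappa(\Delta+2)}{2(\lambda+1)}\Big]=Ay(1-y)(y+\lambda)-I,\qquad I=\mathrm{FP}\!\int P^\lambda\Omega\,\Sigma\,d\xi .\tag{3.10}
$$

Since $y$ and $\kappa$ are $O(\epsilon)$ and $\eta=O(\epsilon^2)$, it implies

$$
\lambda\kappa-\tfrac14\eta\kappa=Ay\big[\lambda+y(\tfrac\epsilon2-y)\big]-I+O(\epsilon^4).\tag{3.11}
$$

We therefore need $I$ to third order, but $A$ only to second order.

## IV. The perturbation series up to three loops

We use the notation

$$
a=\frac1\xi,\quad b=\frac1{1+\xi},\quad l=\ln\xi,\quad \bar l=\ln(1+\xi),\quad G_0=a+\sigma b .
$$

The symbol $*$ denotes convolution on hyperbolic space. At $d=4$ its measure is the volume element divided by $16\pi^2$, which is $P\,d\xi$ for radial functions.

### A. The self-energy

The Dyson equation has the form

$$
(M-L)F=\mathcal N\,\delta+\Pi*F .
$$

Here $\mathcal N$ is a normalization constant. The constant $M$ collects the curvature coupling and the tadpole graph, which is independent of position by homogeneity. The kernel $\Pi=O(u^2)$ is the sum of the remaining renormalized skeleton graphs.

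For $\xi>0$ this equation reads $U=(M-\kappa)F-\Pi*F$. The leading term of (3.7) is present in $F$ and absent from $U$, so $M-\kappa=O(u^2)$. It follows that $U=O(u^2)$ and $F=G_\kappa+O(u^2)$. Applying $L-\kappa$ once more, and using $(L-\kappa)F=-\mathcal N\delta+O(u^2)$, we find

$$
\Sigma=\mathcal N\,\Pi+O(u^4)\qquad(\xi>0).
$$

The value of $M$ is not needed.

Only two skeleton graphs contribute through third order. With their symmetry factors,

$$
\Pi\propto\frac s6\,G_\kappa^3-\frac w4\,G_0\,B+O(u^4),\qquad B=G_0^2*G_0^2 .\tag{4.1}
$$

The convolutions $\Pi*F$ and $B$ converge at the boundary for both values of $\sigma$. Their integrands decay at least as $\xi^{-4}$, up to logarithms, against the measure $\xi^2d\xi$.

By (3.4), the second graph has the weight $-3w/2s=-\epsilon/2+O(\epsilon^2)$ relative to the first. We may therefore evaluate the renormalized $B$ at $d=4$. Each bubble $G_0^2$ is logarithmically divergent and is defined up to a multiple of $\delta$. This freedom adds a multiple of $G_0^2$ to $B$, and so changes only the overall normalization of (4.1). In the Appendix we show that one may take

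$$
B=2a^2l+2b^2\bar l+4\sigma ab\,(l+\bar l+1)+4(a\bar l-bl).\tag{4.2}
$$

To first order in $\epsilon$, the solutions of $Lf=\kappa f$ are

$$
G_\kappa=G_0+\frac\epsilon2(al+\sigma b\bar l)+\kappa(bl+\sigma a\bar l),\tag{4.3}
$$

$$
P^\lambda\Omega=\xi-\frac\epsilon2\,\xi l+\kappa\big[(1+\xi)\bar l-\xi\big].\tag{4.4}
$$

Both follow from $L\xi^{-\lambda}=L(1+\xi)^{-\lambda}=0$, together with $Lf=(Pf)''$ for the terms in $\kappa$. The multiple of $b$ that could be added to (4.3) is fixed by its constant term at $\xi=0$, given in (4.7) below.

The normalization of $\Sigma$ follows from (3.6), which requires

$$
\Sigma\simeq\tfrac12\eta\big(1+\tfrac12\eta\big)\Delta(\Delta+1)\,\xi^{-\Delta-2}\qquad(\xi\to0).
$$

The combination $G_\kappa^3-\frac\epsilon2G_0B$ behaves as $\xi^{-3}(1+\frac\epsilon2l)$, which is the correct power to this order. Thus

$$
\Sigma=\eta\Big(1-\frac{3\epsilon}4\Big)\Big[G_\kappa^3-\frac\epsilon2G_0B\Big]+O(\epsilon^4).\tag{4.5}
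$$

Inserting (4.2)–(4.5) in (3.10) gives $I=\eta(1-\frac34\epsilon)(J_0+\frac\epsilon2J_1+\kappa J_2)$. The three integrals are evaluated in the Appendix:

$$
J_0=3+\frac\sigma2,\qquad J_1=-4+\frac\sigma4-8(1+\sigma)\zeta_2,\qquad J_2=-\frac34+\frac{19}2\sigma+12\zeta_2 .
$$

At first order (3.11) gives $\kappa=\sigma y$, that is, $\theta=-y$. Therefore

$$
I=\frac\eta2\Big\{6+\sigma-\frac\epsilon2\big[17+\sigma+16(1+\sigma)\zeta_2\big]+y\big[19-\tfrac32\sigma+24\sigma\zeta_2\big]\Big\}+O(\epsilon^4).\tag{4.6}
$$

### B. The amplitude $A$

The connection formula for the hypergeometric function gives

$$
G_\kappa=\xi^{-\lambda}\Big(1+\frac{2\kappa}{\epsilon}\xi+\dots\Big)+K(1+\dots),\qquad K=\frac{\Gamma(-\lambda)\Gamma(\hat\Delta)}{\Gamma(\lambda)\Gamma(\hat\Delta-2\lambda)} .
$$

Shifting the arguments of the gamma functions, we have

$$
K=\Big[\sigma-\frac{2\kappa/\epsilon+(1+\sigma)\theta}{\lambda}\Big]R,\qquad
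R=\frac{\Gamma(1+\frac\epsilon2)\Gamma(1-\frac\epsilon2+\theta)}{\Gamma(1-\frac\epsilon2)\Gamma(1+\frac\epsilon2+\theta)}=1-\zeta_2\epsilon\theta+O(\epsilon^3).
$$

After expansion in $\epsilon$, the constant term of $G_\kappa$ at $\xi=0$ is

$$
C=\frac{2\kappa}\epsilon+K=\sigma-\theta\Big(1+\theta+\frac\epsilon2\Big)-2\sigma\zeta_2\,\theta\Big(\theta+\frac\epsilon2\Big)+O(\epsilon^3).\tag{4.7}
$$

In particular $A=\sigma+y+O(\epsilon^2)$. The sum rule at second order then yields

$$
\theta=-y+\tfrac12(1+6\sigma)\eta+O(\epsilon^3).\tag{4.8}
$$

For the next order we write $F=ZG_\kappa+\eta f+O(\epsilon^3)$. By (4.5) and (3.7), $f$ is the unique solution of $L^2f=G_0^3$ at $d=4$ that decays as $\xi^{-3}$. Introduce

$$
\begin{aligned}
h_1&=(1+\xi)(\bar l-l)-1,& h_2&=1-\xi(\bar l-l),\\
h_3&=1+\xi\,\mathrm{Li}_2(-a),& h_4&=(1+\xi)\,\mathrm{Li}_2(b)-1 .
\end{aligned}
$$

All four are $O(1/\xi)$ at infinity, and they satisfy

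$$
h_1''=a^2b,\qquad h_2''=ab^2,\qquad h_3''=h_1/P,\qquad h_4''=h_2/P .
$$

It follows that

$$
Pf=\tfrac12h_1+\tfrac12\sigma h_2+3\sigma h_3+3h_4 .
$$

At small $\xi$ the nonlogarithmic parts of $h_1,\dots,h_4$ are $-1+\xi$, $1$, $1-\zeta_2\xi$ and $(\zeta_2-1)(1+\xi)$, up to $O(\xi^2)$. The nonlogarithmic part of $Pf$ is thus $p_0+p_1\xi$, with

$$
p_0=\tfrac72(\sigma-1)+3\zeta_2,\qquad p_1=-\tfrac52+3(1-\sigma)\zeta_2 .
$$

Matching to (3.6) gives $Z=1-\eta p_0$ and

$$
A=C+\eta\big[p_1-(1+\sigma)p_0\big]=C-\eta\big(\tfrac52+6\sigma\zeta_2\big).
$$

The leading bulk values $y=\frac{n+2}{2(n+8)}\epsilon$ and $\eta=\frac{n+2}{2(n+8)^2}\epsilon^2$ obey $y(\frac\epsilon2-y)=3\eta+O(\epsilon^3)$. Using this with (4.7) and (4.8), we find that $\zeta_2$ cancels:

$$
A=\sigma+y-3\sigma\eta+O(\epsilon^3).\tag{4.9}
$$

### C. The three-loop exponent

By (4.9), $A[\lambda+y(\frac\epsilon2-y)]=\lambda(\sigma+y)+O(\epsilon^3)$. Equations (3.11) and (4.6) now give

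$$
\kappa=\sigma y+y^2-\frac\eta2\Big\{6+\sigma-\frac\epsilon2\big[11+16(1+\sigma)\zeta_2\big]+y\big[19-2\sigma+24\sigma\zeta_2\big]\Big\}+O(\epsilon^4).
$$

From (3.8) we also have $\kappa=\sigma y+y^2-(\theta+y)(\sigma+2y)+O(\epsilon^4)$. Solving for $\theta$ gives our main result:

$$
\boxed{\;\eta_\parallel^{\rm sp}=-2y+\eta\Big[7-\Big(\frac{11}2+\frac{8\pi^2}3\Big)\epsilon+(3+4\pi^2)\,y\Big]+O(\epsilon^4)\;}\tag{4.10}
$$

$$
\boxed{\;\eta_\parallel^{\rm ord}=2-2y+\eta\Big[-5+\frac{11}2\epsilon+(4\pi^2-31)\,y\Big]+O(\epsilon^4)\;}\tag{4.11}
$$

## V. Calculation of the surface critical exponents

### A. Pure systems and checks

The bulk series of the $O(n)$ model are [22]

$$
\begin{aligned}
\eta={}&\frac{n+2}{2(n+8)^2}\epsilon^2+\frac{(n+2)(272+56n-n^2)}{8(n+8)^4}\epsilon^3+O(\epsilon^4),\\
\frac1\nu={}&2-\frac{n+2}{n+8}\epsilon-\frac{(n+2)(13n+44)}{2(n+8)^3}\epsilon^2\\
&+\frac{n+2}{8(n+8)^5}\big[3n^3-452n^2-2672n-5312+T\big]\epsilon^3+O(\epsilon^4),
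\end{aligned}
$$

where $T=96(n+8)(5n+22)\zeta_3$. Substitution in (4.10) and (4.11) gives, up to $O(\epsilon^4)$,

$$
\begin{aligned}
\eta_\parallel^{\rm sp}={}&-\frac{n+2}{n+8}\epsilon+\frac{5(n+2)(4-n)}{2(n+8)^3}\epsilon^2\\
&+\frac{n+2}{8(n+8)^5}\Big[T-21n^3-488n^2-560n+1600-\frac{8\pi^2}3(n+8)^2(n+26)\Big]\epsilon^3,
\end{aligned}\tag{5.1}
$$

$$
\begin{aligned}
\eta_\parallel^{\rm ord}={}&2-\frac{n+2}{n+8}\epsilon-\frac{(n+2)(17n+76)}{2(n+8)^3}\epsilon^2\\
&+\frac{n+2}{8(n+8)^5}\Big[T-33n^3-1232n^2-7280n-10688+8\pi^2(n+8)^2(n+2)\Big]\epsilon^3 .
\end{aligned}\tag{5.2}
$$

For $n=1$ the new coefficients are $-0.18409$ and $0.17779$. We have made three checks.

(i) The terms through $\epsilon^2$ are those of Ref. [7].

(ii) To order $1/n$ the exponents are known as functions of $d$ [9]:

$$
\begin{aligned}
\eta_\parallel^{\rm sp}&=d-4+\frac{4(4-d)}{n\,\Gamma(d-3)}\Big[\frac{(6-d)\Gamma(2d-6)}{d\,\Gamma(d-3)}+\frac1{\Gamma(5-d)}\Big],\\
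\eta_\parallel^{\rm ord}&=d-2+\frac{2(4-d)\Gamma(2d-3)}{n\,d\,\Gamma(d-2)\Gamma(d-1)} .
\end{aligned}
$$

Near $d=4$ their coefficients of $1/n$ are, respectively,

$$
6\epsilon-\frac52\epsilon^2-\Big(\frac{21}8+\frac{\pi^2}3\Big)\epsilon^3,\qquad
6\epsilon-\frac{17}2\epsilon^2+\Big(\pi^2-\frac{33}8\Big)\epsilon^3 .
$$

Both agree with (5.1) and (5.2), including the terms in $\pi^2$. These results were not used in the derivation. At three loops they test $k_4$ and $3k_5+k_6$, but they do not determine $k_5$ and $k_6$ separately.

(iii) The self-energy can be tested at finite $n$. By (4.5), the nonlogarithmic coefficient of $\xi^{-2}$ in $\Sigma$ is $\eta(3\sigma+3y-\frac{17}4\sigma\epsilon)$. By (3.5) and (3.6), it is $-\eta\kappa+A\lambda y(\frac\epsilon2-y)$, to the same order. Equality requires

$$
y\Big(\frac\epsilon2-y\Big)=\eta\Big(3-\frac{11}4\epsilon+y\Big)+O(\epsilon^4).
$$

The boundary condition has dropped out, as it must in a relation between bulk exponents. The bulk series above satisfy this relation for every $n$.

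### B. The two-coupling model

At the $O(n)$ fixed point, (3.3) and (3.4) give $\eta\epsilon=w/2$ and $\eta y=ts/12$, up to fourth order. We insert these and (3.3) in (4.10) and (4.11), and read off the $k_i$. By Sec. III A, the resulting three-loop functions hold for all $n$, $u$ and $v$:

$$
\eta_\parallel^{\rm sp}(u,v)=-t+\frac{13}6s+\Big(\frac18+\frac{\pi^2}3\Big)ts-\Big(\frac{57}8+\frac{4\pi^2}3\Big)w,\tag{5.3}
$$

$$
\eta_\parallel^{\rm ord}(u,v)=2-t+\frac16s+\Big(\frac{\pi^2}3-\frac{65}{24}\Big)ts-\frac18w .\tag{5.4}
$$

Since (3.4) holds at every fixed point, these steps can be reversed there. Equations (4.10) and (4.11) therefore also hold at the cubic fixed point. They hold at the random fixed point with remainder $O(\epsilon^2)$, because there the couplings are $O(\sqrt\epsilon)$.

### C. Estimates in three dimensions

Equations (4.10) and (4.11) allow us to use accurate bulk exponents and to resum only the bracket multiplying $\eta$. We write this bracket as $(1+6\sigma)(1-\rho)$. At $\epsilon=1$,

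$$
\rho^{\rm sp}=\frac{31.819-42.478\,y}{7},\qquad \rho^{\rm ord}=\frac{5.5+8.478\,y}{5}.
$$

The two-loop approximation is $\rho=0$. The Padé approximant replaces $1-\rho$ by $1/(1+\rho)$. The Padé–Borel approximant replaces it by $\int_0^\infty e^{-\tau}(1+\rho\tau)^{-1}d\tau$.

For $(\nu,\eta)$ we take $(0.62997,\,0.0363)$ for the Ising model, $(0.6717,\,0.0381)$ for the XY model, and $(0.683,\,0.036)$ for the random Ising model [23]. The results are listed in Table I.

**Table I.** The exponent $\eta_\parallel$ at $d=3$. The last column is $3-2y_{h_1}$, with the surface field exponent $y_{h_1}$ taken from published simulations [14,24].

| Transition | System | $\rho$ | Two loops | Padé | Padé–Borel | Simulation |
|---|---|---|---|---|---|---|
| special | Ising | 3.404 | −0.122 | −0.319 | −0.284 | −0.293(1) |
| special | XY | 3.110 | −0.206 | −0.408 | −0.372 | −0.350(2) |
| special | random Ising | 3.029 | −0.248 | −0.437 | −0.403 | |
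| ordinary | Ising | 1.419 | 1.442 | 1.549 | 1.528 | 1.550(1) |
| ordinary | XY | 1.501 | 1.336 | 1.451 | 1.428 | 1.438(4) |
| ordinary | random Ising | 1.524 | 1.320 | 1.429 | 1.408 | |

In the four pure cases the two-loop values miss the simulations by 0.10 to 0.17. The three-loop Padé–Borel values miss them by 0.01 to 0.02. For the random special transition our two-loop value is close to the $-0.238$ of Ref. [12], and the third loop shifts it by about as much as in the pure cases. We adopt for the random Ising model

$$
\eta_\parallel^{\rm sp}=-0.40(4),\qquad \eta_\parallel^{\rm ord}=1.41(3).\tag{5.5}
$$

The uncertainties cover the difference between the two approximants and the Padé–Borel deviations in the pure cases. They are not error bounds.

The other exponents follow from the scaling relations [6]

$$
\begin{gathered}
\eta_\perp=\tfrac12(\eta+\eta_\parallel),\qquad \beta_1=\tfrac\nu2(d-2+\eta_\parallel),\qquad \Delta_1=\tfrac\nu2(d-\eta_\parallel),\\
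\gamma_{11}=\nu(1-\eta_\parallel),\qquad \gamma_1=\nu(2-\eta_\perp),\qquad
\delta_1=\frac{d+2-\eta}{d-2+\eta_\parallel},\qquad \delta_{11}=\frac{\Delta_1}{\beta_1}.
\end{gathered}\tag{5.6}
$$

## VI. $\sqrt\epsilon$ expansion

Let $\chi=\sqrt{6\epsilon/53}$. At the random fixed point the bulk exponents are [4]

$$
\begin{aligned}
\eta={}&-\frac\epsilon{106}+\frac{9(24+7\zeta_3)}{53^2}\chi\epsilon+O(\epsilon^2),\\
\nu={}&\frac12+\frac\chi4+\frac{535-756\zeta_3}{8\cdot53^2}\epsilon
+\frac{952560\zeta_3^2+1265760\zeta_3-2060640\zeta_5+591133}{64\cdot53^3}\chi\epsilon+O(\epsilon^2).
\end{aligned}
$$

Inverting the second series gives

$$
\frac1\nu=2-\chi+\frac{756\zeta_3-217}{2\cdot53^2}\epsilon+\frac{Q-1586304\zeta_3-431709}{16\cdot53^3}\chi\epsilon+O(\epsilon^2),
$$

where $Q=2060640\zeta_5-952560\zeta_3^2$.

In (4.10) and (4.11) the product $\eta\epsilon$ is now $O(\epsilon^2)$, while $\eta y=-\chi\epsilon/212+O(\epsilon^2)$. We obtain, up to $O(\epsilon^2)$,

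$$
\eta_\parallel^{\rm sp}=-\chi+\frac{756\zeta_3-641}{2\cdot53^2}\epsilon+\frac{Q-1158912\zeta_3-44944\pi^2+999927}{16\cdot53^3}\chi\epsilon,\tag{6.1}
$$

$$
\eta_\parallel^{\rm ord}=2-\chi+\frac{756\zeta_3-5}{2\cdot53^2}\epsilon+\frac{Q-1800000\zeta_3-44944\pi^2-816065}{16\cdot53^3}\chi\epsilon .\tag{6.2}
$$

Numerically,

$$
\begin{aligned}
\eta_\parallel^{\rm sp}&=-0.33646\,\epsilon^{1/2}+0.04766\,\epsilon-0.01079\,\epsilon^{3/2},\\
\eta_\perp^{\rm sp}&=-0.16823\,\epsilon^{1/2}+0.01911\,\epsilon+0.01208\,\epsilon^{3/2},\\
\eta_\parallel^{\rm ord}&=2-0.33646\,\epsilon^{1/2}+0.16087\,\epsilon-0.37615\,\epsilon^{3/2}.
\end{aligned}
$$

The terms through order $\epsilon$ in (6.1) coincide with the result of Usatenko and Hu [12], which was obtained by a different method. The terms of order $\epsilon^{3/2}$ are new. Through (5.6) they determine all the magnetic surface exponents to the same order.

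At $\epsilon=1$ the truncated series (6.1) gives $-0.300$. We do not use this as an estimate. The $\sqrt\epsilon$ series are known to be unreliable at $d=3$ [4], and the same truncation gives $\nu=0.615$ instead of $0.683$. The procedure of Sec. V C avoids summing the bulk part of the series.

## VII. Summary

We have calculated the magnetic surface exponents of the special and ordinary transitions to three loops. Equations (4.10) and (4.11) express them through the bulk exponents. Equations (5.3) and (5.4) give the renormalization-group functions of the model with $O(n)$-symmetric and cubic couplings. From these follow the $\epsilon^3$ terms (5.1) and (5.2) for pure systems, and the $\epsilon^{3/2}$ terms (6.1) and (6.2) for random Ising-like systems.

For the random special transition in three dimensions, (5.5) and (5.6) give the estimates

$$
\begin{gathered}
\eta_\parallel=-0.40(4),\quad \eta_\perp=-0.18(2),\quad \beta_1=0.204(14),\quad \Delta_1=1.162(14),\\
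\gamma_{11}=0.96(3),\quad \gamma_1=1.491(15),\quad \delta_1=8.3(6),\quad \delta_{11}=5.7(5).
\end{gathered}
$$

They support the conclusion of Ref. [12] that bulk disorder changes the surface exponents, and indicate that $\eta_\parallel$ is considerably more negative than the two-loop value. The crossover exponent $\Phi$ requires the renormalization of the surface energy operator, and we have not obtained its three-loop term.

## Appendix

### 1. The convolution $B$

Write $G_0^2=q+2\sigma D$, with $q=a^2+b^2$ and $D=ab$. We regulate each bubble by the invariant cutoff $\xi>\xi_0$.

At $d=4$, $D$ is the Dirichlet Green function of $-L$. For radial $f$, the function $Y=P\,(D*f)$ therefore satisfies $Y''=-f$, $Y(0)=0$ and $Y'(\infty)=0$. Hence

$$
(D*f)(\xi)=\frac1P\int_0^\infty\min(\xi,\xi')\,f(\xi')\,d\xi' .
$$

This gives

$$
D*D=a\bar l-bl,\qquad D*q=ab\,\big(l+\bar l+1-\ln\xi_0\big).\tag{A1}
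$$

In $q*q$, the powers of the normal coordinate of the integration point $\mathbf X$ cancel against the measure. The image terms then extend the integral to all of $\mathbb R^4$:

$$
q*q=\frac{(4zz')^2}{\pi^2}\int_{\mathbb R^4}\frac{d^4X}{|\mathbf X-\mathbf x|^4}\Big[\frac1{|\mathbf X-\mathbf x'|^4}+\frac1{|\mathbf X-\bar{\mathbf x}'|^4}\Big],
$$

where $\bar{\mathbf x}'$ is the mirror image of $\mathbf x'$. The cutoff removes small balls with squared radii $\alpha=4z^2\xi_0$ and $\alpha'=4z'^2\xi_0$. An inversion about $\mathbf x$ turns the first integral into a logarithmic radial integral:

$$
\frac1{\pi^2}\int\frac{d^4X}{|\mathbf X-\mathbf x|^4|\mathbf X-\mathbf x'|^4}=\frac{1}{|\mathbf x-\mathbf x'|^4}\ln\frac{|\mathbf x-\mathbf x'|^4}{\alpha\alpha'}+o(1).
$$

The second integral is the same with $\mathbf x'$ replaced by $\bar{\mathbf x}'$. Thus

$$
q*q=2a^2(l-\ln\xi_0)+2b^2(\bar l-\ln\xi_0).\tag{A2}
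$$

In $B=q*q+4\sigma D*q+4D*D$ the cutoff appears only in the term $-2G_0^2\ln\xi_0$, which the vertex counterterm removes. What remains is (4.2).

### 2. The integrals $J_0$, $J_1$ and $J_2$

We need the following finite parts, each of which is elementary or follows from one integration by parts.

| $f$ | $a^3$ | $a^2$ | $ab$ | $b^2$ | $b^3$ |
|---|---|---|---|---|---|
| $\mathrm{FP}\int f$ | 0 | 0 | 0 | 1 | 1/2 |
| $\mathrm{FP}\int f\,l$ | 0 | 0 | $\zeta_2$ | 0 | −1/2 |
| $\mathrm{FP}\int f\,\bar l$ | −1/4 | 1 | $\zeta_2$ | 1 | 1/4 |

We also use $\int_0^\infty b(\bar l-l)\,d\xi=\zeta_2$, together with $\xi b=1-b$ and $ab=a-b$.

The first integral is

$$
J_0=\mathrm{FP}\!\int\xi G_0^3=\mathrm{FP}\!\int\big[a^2+3\sigma ab+3b^2+\sigma(b^2-b^3)\big]=3+\frac\sigma2 .
$$

The terms proportional to $\kappa$ in (4.3) and (4.4) give

$$
\begin{aligned}
J_2&=\mathrm{FP}\!\int\Big\{\big[(1+\xi)\bar l-\xi\big]G_0^3+3\xi G_0^2(bl+\sigma a\bar l)\Big\}\\
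&=\mathrm{FP}\!\int\Big\{\bar l\big[a^3+(1+6\sigma)a^2+9ab+4\sigma b^2\big]+l\big[3ab+(3+6\sigma)b^2-3b^3\big]\Big\}-J_0\\
&=\Big(\frac34+10\sigma+9\zeta_2\Big)+\Big(\frac32+3\zeta_2\Big)-J_0=-\frac34+\frac{19}2\sigma+12\zeta_2 .
\end{aligned}
$$

The terms proportional to $\epsilon/2$ give $J_1=J_1'-J_B$. The melon graph contributes

$$
\begin{aligned}
J_1'&=\mathrm{FP}\!\int\xi\big[3G_0^2(al+\sigma b\bar l)-lG_0^3\big]\\
&=\mathrm{FP}\!\int\Big\{l\big[2a^2+3\sigma ab-\sigma(b^2-b^3)\big]+\bar l\big[3\sigma ab+6b^2+3\sigma(b^2-b^3)\big]\Big\}\\
&=6+\frac74\sigma+6\sigma\zeta_2 .
\end{aligned}
$$

The three-loop graph contributes $J_B=\mathrm{FP}\int\xi G_0B=\mathrm{FP}\int(1+\sigma\xi b)B$. Taking the four terms of (4.2) in order,

$$
\mathrm{FP}\!\int B=0+2+8\sigma\zeta_2+8\zeta_2,\qquad
\mathrm{FP}\!\int\xi bB=2\zeta_2+\frac32+8\sigma+4\zeta_2 .
$$

Hence $J_B=10+\frac32\sigma+(8+14\sigma)\zeta_2$, and $J_1=-4+\frac\sigma4-8(1+\sigma)\zeta_2$.
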